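\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Pair Potentials for Hyperuniform Pair Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an infinite volume Gibbs field with a pair potential $V$
which has a prescribed density and a prescribed structure factor
$S(k)$, in cases where $S$ may vanish and $V$ is then of long range.
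The result holds on $\Z^d$ and in $\R^d$, under a weak coupling
condition on the direct correlation function. In $\R^d$ the density
can be arbitrarily large. The condition allows $S(k)\asymp|k|^\alpha$
near the origin for every $\alpha<d$, and then $\wh V(k)S(k)\to1$ as
$k\to0$. No Gibbs field exists if $\alpha\ge d$. For a class of weak
repulsive pair correlations we obtain a potential at every density up
to and including the terminal one. We also show that the pair
correlation of a Poisson cluster process, however weak, is not
produced by a stable pair potential. Thus the Zhang--Torquato
conjecture holds for a class of hyperuniform data, but not for all
realizable data.
\end{abstract}

\medskip
{\bf Key words}: Gibbs Field, Pair Potential, Inverse Problem,
Structure Factor, Hyperuniformity, Long Range Interaction.

\medskip
{\bf MSC Classification}: 60G55, 60G60, 82B21.

\section{Introduction}

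Consider a translation invariant random configuration of particles in
$\Z^d$ or $\R^d$. Its density $\rho$ and its pair correlation function
$\rho_2$, or equivalently its structure factor $S(k)$, are the
quantities accessible to a scattering experiment. The inverse problem
is to find a pair potential whose Gibbs field has given $\rho$ and
$\rho_2$. Zhang and Torquato \cite{ZT} conjectured that this is
possible whenever some random configuration has these correlations.
Their main interest was in \emph{hyperuniform} data, for which
$S(k)\to0$ as $k\to0$. Such data also arise when $\rho_2/\rho^2$ is
kept fixed and the density is raised until $S(0)$ reaches zero. The
density at which $S$ ceases to be nonnegative is called terminal.

In a finite volume, existence theorems were proved by Chayes and
Chayes \cite{CC} and by Kuna, Lebowitz and Speer \cite{KLS}. For
uniqueness see \cite{He,FHJ}. In the infinite volume, Koralov
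\cite{K1} constructed a potential on $\Z^d$ when $\rho$ is small and
$\sum_{x\ne0}|\rho_2(x)-\rho^2|\le r\rho^2$ with $r<1$. In \cite{K2}
he treated hard core data in $\R^d$. Recently Frommer, Kuna and
Tsagkarogiannis \cite{FKT} expressed the potential of a given Gibbs
field through its cluster functions of all orders. These infinite
volume results use convergent expansions and concern interactions of
short range. Such interactions do not produce hyperuniformity
\cite{DF}. The prediction in the physical literature
\cite{TS,To} is that hyperuniform data require a non-integrable
potential with $\wh V(k)\sim1/S(k)$, and such potentials have been
computed numerically \cite{ZT,WST}. We know of no existence theorem
for the inverse problem with hyperuniform data.

Here we prove such a theorem, together with the predicted asymptotics
of the potential. Its hypotheses are satisfied by all the data treated
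in \cite{K1}, and also by hyperuniform data with every exponent for
which a Gibbs field can exist. We also give a simple family of
counterexamples to the conjecture in its unrestricted form.

No cluster expansion is used. We show instead that if $1-e^{-V}$ is
positive definite, then the Fourier transform of the direct
correlation function lies between those of the Mayer function and of
its Percus--Yevick approximation. The starting point is a Bochner type
identity for the birth and death dynamics \cite{KL,BCDP}. Kondratiev,
Kuna and Ohlerich \cite{KKO} observed that it gives a spectral gap
when $1-e^{-V}$ is positive definite, and this was developed for
exponentially decaying potentials in \cite{GJ}. We keep the positive
term which is discarded in the proof of the gap, in the spirit of the
Brascamp--Lieb inequality \cite{BL}. The potential is then found by
minimizing a convex functional of the kind used in \cite{CC,FH} over
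an order interval in Fourier space. The two bounds show that the
constraints do not affect the minimizer.

\section{Notations and Formulation of the Results}
\label{se2}

Let $X$ be $\Z^d$ with the counting measure or $\R^d$ with the
Lebesgue measure. Put $\iota=1$ in the first case and $\iota=0$ in the
second. The dual variable $k$ ranges over $[-\pi,\pi]^d$ (regarded as
a torus) or over $\R^d$, and $dk$ includes the factor $(2\pi)^{-d}$.
With $\wh f(k)=\int f(x)e^{-ikx}dx$ we have $f(0)=\int\wh f\,dk$ and
$\wh{fg}=\wh f*\wh g$. Relations between functions of $k$ are
understood almost everywhere. We write $f\asymp g$ if $f/g$ lies
between two positive constants.

A configuration $\eta$ is a locally finite subset of $X$, and
$\eta(f)=\sum_{x\in\eta}f(x)$. A \emph{field} is a translation
invariant probability measure on configurations. We write its pair
correlation function as $\rho_2=\rho^2(1+h)$, where $\rho$ is the
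density. The structure factor is $S=\rho+\rho^2\wh h$, so that
\[
\Var\,\eta(f)=\int|\wh f|^2S\,dk~.
\]
Thus prescribing $\rho$ and $\rho_2$ amounts to prescribing $\rho$ and
$S$. On the lattice $h(0)=-1$, which means that $\int
S\,dk=\rho(1-\rho)$.

The centered sum $\wt\eta(f)=\eta(f)-\rho\int f$ extends by isometry
to all $f$ with $\wh f\in L^2(S\,dk)$. This gives a meaning to the
energy of a particle in a non-integrable potential with a neutralizing
background.

\begin{definition}\label{def}
Let $z>0$, and let $V$ be a real even function with $\wh V\in
L^1(dk)\cap L^2(S\,dk)$. Put
\[
u_x=\wt\eta(V(x-\cdot))~,\qquad R_x(\eta)=z\,1_{\{x\notin\eta\}}\,e^{-u_x}~.
\]
A field with structure factor $S$ is a Gibbs field for $(z,V)$ if
\begin{equation}\label{gnz}
\E\sum_{x\in\eta}\varphi(x,\eta-x)=\E\int R_x(\eta)\,\varphi(x,\eta)\,dx
\qquad\mbox{for all }\varphi\ge0~.
\end{equation}
\end{definition}
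Here $\eta\pm x$ is $\eta$ with the point $x$ added or removed.
Equation (\ref{gnz}) is the Georgii--Nguyen--Zessin form of the Gibbs
property \cite{NZ}. If $V$ is integrable, it defines the usual Gibbs
field with activity $z\exp(\rho\int V)$. On the lattice the value
$V(0)$ can be absorbed in $z$.

Our main result is the following.

\begin{theorem}\label{main}
Let $0<r<1$ and $K\ge1$. There are positive constants $\eps$ and $C$,
depending only on $r$, $K$ and $d$, with the following property. Let
$\rho>0$, and let $S$ be a positive function of the form
\[
\frac1{S(k)}=\lambda+b(k)~,
\]
where $b$ is positive, even and integrable. If $X=\R^d$, assume that
$\lambda=1/\rho$. If $X=\Z^d$, assume that $\lambda$ is a constant,
$\int S\,dk=\rho(1-\rho)$ and $b\ge1/K$. Suppose that for some even
function $w$
\begin{equation}\label{h1}
b\le w\le Kb~,\qquad b*w\le r\,w~,
\end{equation}
\begin{equation}\label{h2}
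w*\min(b,\rho b^2)\le\eps\,w~.
\end{equation}
Then there are an activity $z$, a potential $V$, and a mixing Gibbs
field for $(z,V)$ with density $\rho$ and structure factor $S$.
Moreover,
\begin{equation}\label{asym}
|\wh V-b|\le C\,b*b~.
\end{equation}
\end{theorem}

Up to the sign, and up to an additive constant on the lattice, $b$ is
the Fourier transform of the Ornstein--Zernike direct correlation
function. It need not be bounded, so $S$ may vanish. No smoothness is
assumed. In $\R^d$, the single inequality $b*b\le\eps b$ (with
$\eps\le r$) implies (\ref{h1}) and (\ref{h2}) at every density. The
field will be obtained as a limit of grand canonical ensembles on
tori.

\begin{corollary}\label{cor}
Let $0<\alpha<d$, and let $\phi$ be an even function on $\R^d$ with
$0\le\phi\le1$ and $1-\phi(k)\asymp\min(|k|^\alpha,1)$. Consider one
of the following two situations.

(a) $X=\R^d$, $\phi(k)\asymp(1+|k|)^{-\beta}$ with $\beta>d$, and $\wh
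h=-\tau\phi$, where $\tau>0$ is sufficiently small.

(b) $X=\Z^d$, $\phi$ has compact support, $h(0)=-1$, and
$h(x)=-H\int\phi(k/\gamma)e^{ikx}dk$ for $x\ne0$. Here $H$ is
sufficiently large, and $\gamma>0$ is sufficiently small depending on
$H$.

Let $\rho_c$ be the largest $\rho$ for which $S=\rho+\rho^2\wh h\ge0$.
Then for every $0<\rho\le\rho_c$ there is a mixing Gibbs field with a
pair potential $V$, density $\rho$ and pair correlation $\rho^2(1+h)$.
At $\rho=\rho_c$ we have $S(k)\asymp|k|^\alpha$ near the origin, and
$\wh V(k)S(k)\to1$ as $k\to0$.
\end{corollary}

For $\rho>\rho_c$ no field has these correlations. The next result
shows that the sign of $h$ matters, however small $h$ is.

\begin{theorem}\label{cluster}
Let $X=\R^d$, $\rho>0$, and $h(x)=\int\psi(x+y)\psi(y)dy$, where
$\psi\ge0$ is a nonzero element of $L^1\cap L^2$. There is a field
with density $\rho$ and pair correlation $\rho^2(1+h)$. No such field
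satisfies (\ref{gnz}) with $R_x=z\exp(-\sum_{y\in\eta}V(x-y))$, where
$V:\R^d\to\R\cup\{+\infty\}$ is a stable even potential with
integrable negative part.
\end{theorem}

It is classical that purely attractive pair potentials do not define
point processes \cite{KR}. In Theorem \ref{cluster} the potential is
allowed to have both signs and a singular core.

As an example, let $X=\R^d$ with $d\ge3$, and let $\tau$ be small. The
pair correlation $\rho^2(1-\tau e^{-|x|})$ comes from a pair potential
at every density at which it is realizable. At the terminal density
this potential is of Coulomb type, $\wh V(k)\sim{\rm const}\,|k|^{-2}$.
The pair correlation $\rho^2(1+\tau e^{-|x|})$ is realizable at all
densities and is covered by Theorem \ref{cluster}, with $\psi$ a
multiple of a Bessel kernel.

\medskip
\noindent{\bf Remark 1.} Suppose that $X=\Z^d$ and
$\sum_{x\ne0}|h(x)|\le r_0<1$, as in \cite{K1}. Then $|1/S-\int
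S^{-1}dk|\le r_0+O(\rho)$. For small $\rho$, Theorem \ref{main}
applies with $r=(1+r_0)/2$, $b=1/S-\int S^{-1}dk+r$, $w\equiv2$ and
$K=8/(1-r_0)$. In this case \cite{K1} gives more information on $V$,
namely summability and local uniqueness.

\medskip
\noindent{\bf Remark 2.} The restriction $\alpha<d$ is necessary, by
the rigidity argument of Ghosh and Peres \cite{GP}. Suppose that
$S(k)\le C|k|^d$. Let $\chi$ be smooth, compactly supported and equal
to one on the unit ball, and let $f_J(x)=J^{-1}\sum_{j=1}^J\chi(2^{-j}x)$.
Then $\Var\,\eta(f_J)=O(1/J)$. Hence the number of particles in the
unit ball is almost surely a function of the configuration outside it.
This contradicts (\ref{gnz}) whenever $R_x>0$ for $x\notin\eta$.

\medskip
\noindent{\bf Remark 3.} Condition (\ref{h2}) is a smallness
assumption. The theorem does not settle the conjecture for strongly
coupled hyperuniform data, and we do not address uniqueness.

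\medskip
Section \ref{var} contains variance inequalities in a finite volume.
In Section \ref{rel} we introduce a class of potentials and obtain two
sided bounds on their structure factors. The results stated above are
proved in Section \ref{pr}. The passage to the infinite volume, which
is used in Section \ref{rel}, is carried out in Section \ref{est}.

\section{Variance Inequalities for the Grand Canonical Ensemble}
\label{var}

Let $\Lambda=X/L\Z^d$ and $n=L^d$. For a function $f$ on $\Lambda$ we
denote its Fourier coefficients by $\wh f(k)$, and we write $\sum'$
for $n^{-1}$ times the sum over the dual group of $\Lambda$.

Let $U$ be a real continuous positive definite function on $\Lambda$
with $U(0)<1$. The potential $-\ln(1-U)=\sum_{j\ge1}U^j/j$ is positive
definite, and hence stable. Put
\begin{equation}\label{defW}
W=U+\iota\,(1-U(0))\,\delta_0~,
\end{equation}
where $\delta_0$ is the Kronecker delta. Then $W$ is positive definite,
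and $1-W(x-y)$ is the Boltzmann factor of a pair, including the
exclusion rule on the lattice.

Given a bounded positive activity $z(x)$, consider the grand canonical
ensemble with weight
$\prod_{x\in\eta}z(x)\prod_{\{x,y\}\subset\eta}(1-W(x-y))$. The number
of particles $|\eta|$ has all exponential moments. Equation
(\ref{gnz}) holds with $R_x(\eta)=z(x)\prod_{y\in\eta}(1-W(x-y))$. In
particular the density is $\rho(x)=\E R_x$, and
\begin{equation}\label{coc}
R_y(\eta+x)=R_y(\eta)\,(1-W(x-y))~.
\end{equation}
Let $D_xF(\eta)=F(\eta+x)-F(\eta)$ and
\[
D^*\varphi(\eta)=\sum_{x\in\eta}\varphi_x(\eta-x)-\int R_x(\eta)\varphi_x(\eta)\,dx~.
\]
By (\ref{gnz}),
\begin{equation}\label{dual}
\E[F\,D^*\varphi]=\E\int R_x\,\varphi_x\,D_xF\,dx~.
\end{equation}
We write $\langle f,Wf\rangle=\iint f(x)W(x-y)f(y)\,dx\,dy$ and
$\langle f,W^{-1}f\rangle=\sum'|\wh f|^2/\wh W$. The following
identity is known, and we include its short proof.

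\begin{lemma}\label{boch} {\rm(\cite{KL,BCDP,KKO})}
Let $G$ be bounded by a polynomial in $|\eta|$, and let
$\psi_x=R_xD_xG$. Then
\begin{align*}
\E(D^*DG)^2={}&\E\int R_x(D_xG)^2dx+\E\langle\psi,W\psi\rangle\\
&+\E\iint R_xR_y(1-W(x-y))(D_xD_yG)^2dx\,dy~.
\end{align*}
\end{lemma}

\begin{proof}
Let $\varphi_x=D_xG$. By (\ref{coc}), for $y\notin\eta$,
\begin{align*}
D_yD^*\varphi={}&\varphi_y+\int W(x-y)R_x\varphi_x\,dx\\
&+\sum_{x\in\eta}D_y\varphi_x(\eta-x)-\int R_x(1-W(x-y))D_y\varphi_x\,dx~.
\end{align*}
Insert this in (\ref{dual}) with $F=D^*\varphi$. The first line gives
the first two terms of the identity. Apply (\ref{gnz}) and (\ref{coc})
to the sum in the second line. That line then contributes
\[
\E\iint R_xR_y(1-W(x-y))\,\big(\varphi_y(\eta+x)-\varphi_y(\eta)\big)\,D_y\varphi_x\,dx\,dy~,
\]
which is the third term.
\end{proof}

\begin{lemma}\label{ineq}
Let $F$ be bounded by a polynomial in $|\eta|$, and let $f,f_1,f_2$ be
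bounded real functions on $\Lambda$. Then
\begin{align}
\Var F&\le\E\int R_x(D_xF)^2dx~,\label{poi}\\
\Var\,\eta(f_1+f_2)&\le\int\rho(x)f_1(x)^2dx+\langle f_2,W^{-1}f_2\rangle~,\label{bl}\\
\ln\E\,e^{\eta(f)-\E\eta(f)}&\le\tfrac12\langle f,W^{-1}f\rangle~,\label{sub}\\
2\int\rho(x)f_1f_2\,dx&\le\Var\,\eta(f_1)+\int\rho(x)f_2^2\,dx
+\E\langle Rf_2,W(Rf_2)\rangle~.\label{cr}
\end{align}
\end{lemma}

\begin{proof}
First condition the ensemble on $|\eta|\le M$. This replaces $R_x$ by
$R_x1_{\{|\eta|<M\}}$. Relation (\ref{coc}), and hence Lemma
\ref{boch}, remain valid if $W$ is replaced by the constant $1$ on the
event $|\eta|=M-1$. The operator $A=D^*D$ is now bounded and
self-adjoint in $L^2$, and its kernel consists of the constants.
Therefore the functions $AG$ with $G$ bounded are dense among the
functions of mean zero. By Lemma \ref{boch},
\begin{equation}\label{low}
\E(AG)^2\ge\E\int R_x(D_xG)^2dx+\E\big[\langle\psi,W\psi\rangle1_{\{|\eta|\le M-2\}}\big]~.
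\end{equation}
From (\ref{dual}), (\ref{low}) and the Schwarz inequality,
\[
(\E[F\,AG])^2\le\E(AG)^2\cdot\E\int R_x(D_xF)^2dx~.
\]
This gives (\ref{poi}) for the conditioned ensemble.

If $F=\eta(f)$ with $f=f_1+f_2$, then $\E[F\,AG]=\E\int\psi_xf(x)dx$.
On the event $|\eta|\le M-2$ we estimate the part containing $f_2$ by
the second term in (\ref{low}). Everything else is estimated by the
first term. This gives (\ref{bl}) with the additional term
\[
\E\Big[1_{\{|\eta|=M-1\}}\int R_xf^2dx\Big]\le\sup f^2\cdot M\,{\rm P}(|\eta|=M)~.
\]
Letting $M\to\infty$ we obtain (\ref{poi}) and (\ref{bl}).

The second derivative of $\ln\E e^{t\eta(f)}$ is the variance of
$\eta(f)$ in the ensemble with activity $z(x)e^{tf(x)}$. By (\ref{bl})
it is at most $\langle f,W^{-1}f\rangle$, which proves (\ref{sub}).

Finally, let $G=\eta(f_2)$. By (\ref{dual}), the left side of
(\ref{cr}) is $2\,\Cov(\eta(f_1),D^*DG)$. By Lemma \ref{boch}, the
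last two terms of (\ref{cr}) add up to $\Var(D^*DG)$.
\end{proof}

\section{Inequalities Relating the Potential and the Structure Factor}
\label{rel}

From now on the assumptions of Theorem \ref{main} are in force. The
letter $C$ denotes constants which depend only on $r$, $K$ and $d$.
Put $m=\min(b,\rho b^2)$. From (\ref{h1}) and (\ref{h2}), integrating
where necessary, we get
\begin{equation}\label{basic}
\int b\,dk\le r~,\qquad w*w\le Kw~,\qquad\int m\,dk\le\eps~.
\end{equation}
On the lattice, the last inequality and $b\ge1/K$ imply $\rho\le
K^2\eps$. There, Jensen's inequality also gives
$\lambda+r\ge1/(\rho(1-\rho))$, so that $\lambda>0$. Hence $S$ is
bounded in both cases.

Let $P$ be the function with $\wh P=b$, so that $|P|\le r$. Put
$V_0=-\ln(1-P)$ and $\delta=(1-r)/(8K)$. We shall look for the
potential in the convex set
\[
\cV=\{V=V_0+\Delta:~\wh\Delta\mbox{ is real and even},~|\wh\Delta|\le\delta w\}~.
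\]
For $V\in\cV$ let $U=1-e^{-V}$, and define $W$ by (\ref{defW}). We
have $U=P+(1-P)(1-e^{-\Delta})$, and
$|\wh{\Delta^j}|\le\delta^jK^{j-1}w$ by (\ref{basic}). Expanding the
exponential, we find
\begin{equation}\label{lin}
|\wh U-b-\wh\Delta+b*\wh\Delta|\le2K\delta^2w=\tfrac14(1-r)\,\delta w~.
\end{equation}
In particular $|\wh U-b|\le3\delta w$. With $r_1=(1+r)/2$ it follows
that
\begin{equation}\label{ub}
\frac w{2K}\le\wh U\le2w~,\qquad\wh U*w\le r_1w~,\qquad
\wh U^{*j}\le2r_1^{j-1}w\quad(j\ge1)~.
\end{equation}
Thus $U$ is positive definite, $U(0)\le r_1$, and
\begin{equation}\label{wb}
\frac w{2K}\le\wh W\le Cb~,\qquad0\le\wh V=\sum_{j\ge1}\frac{\wh U^{*j}}j\le Cw~.
\end{equation}

We now define the finite volume ensembles. Let
\[
\kappa_L(x)=\prod_{i=1}^d\big(1-2|x_i|/L\big)_+^2~,\qquad V_L=-\ln(1-\kappa_LU)~.
\]
The function $\kappa_L$ is positive definite and vanishes on the
boundary of the cube $[-L/2,L/2]^d$ and outside it. Hence $\kappa_LU$
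is a positive definite function on $\Lambda$, and Section \ref{var}
applies with $W_L=\kappa_LW$. Let $\mu_{L,V}$ be the corresponding
ensemble, with the constant activity chosen so that the density equals
$\rho$. Such an activity exists, since the density increases
continuously from $0$ to $1$ on the lattice, and from $0$ to $\infty$
in the continuum. We extend the configurations periodically to $X$. To
avoid repeated extraction of subsequences, we take all limits
$L\to\infty$ along a fixed free ultrafilter on the integers.

\begin{lemma}\label{lim}
Let $\eps$ be sufficiently small and let $V\in\cV$.

(a) The measures $\mu_{L,V}$ converge to a mixing field $\mu_V$ with
density $\rho$. It is a Gibbs field for $(z,V)$ with some $z>0$, and
its structure factor $S_V=\rho+\rho^2\wh h_V$ satisfies
$S_V\le\rho/(1+\rho\wh W)$.

(b) Under $\mu_V$, the function $y(x)=\rho^{-2}\E[R_0R_x]$ is finite
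and continuous, and
\[
1+h_V=(1-W)\,y~,\qquad\frac1{S_V}\le\frac1\rho+\wh{Wy}~.
\]
On the lattice, $y(0)\le1+C\sqrt\eps$.

(c) There is a function $F:\cV\to\R$ such that, for all $V,V'\in\cV$,
\[
F(V')\ge F(V)-\frac12\int(\wh V'-\wh V)(S_V-\rho)\,dk~.
\]

(d) If $V,V'\in\cV$ and $\Psi=V'-V$, then $\int\wh\Psi\,S_{V+t\Psi}\,dk$
is a continuous function of $t\in[0,1]$.
\end{lemma}

This lemma is proved in Section \ref{est}. Parts (a) and (b) are the
two bounds mentioned in the Introduction: away from the origin, $-W$
is the Mayer function, and $-Wy=(1-e^V)(1+h_V)$ is the Percus--Yevick
expression. We now show that the bounds are close to each other.

\begin{proposition}\label{sand}
For every $V\in\cV$ we have
\[
\frac1{S_V}=\frac1\rho+\wh W+\mathcal E~,\qquad
0\le\mathcal E\le C\min\big(\sqrt\eps\,w,\;w*w\big)~.
\]
\end{proposition}

\begin{proof}
The function $y-1$ is the covariance of the stationary process
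$R_x/\rho$. Let $\nu\ge0$ be its spectral measure. By Lemma \ref{lim},
$0\le\mathcal E\le\wh W*\nu$.

We have $h_V+W=(1-W)(y-1)$. On the lattice this function vanishes at
the origin, while $W=U$ elsewhere. Therefore, in both cases,
\[
y-1=(h_V+W)\sum_{j\ge0}U^j+\iota\,(y(0)-1)\,\delta_0~.
\]
By Lemma \ref{lim}(a) and (\ref{wb}),
\[
\wh h_V+\wh W\le-\frac{\wh W}{1+\rho\wh W}+\wh W=\frac{\rho\wh W^2}{1+\rho\wh W}\le Cm~.
\]
Since $\wh U\ge0$, convolution with $\wh U^{*j}$ preserves this
inequality. Hence $\nu$ has a density, and
\[
\nu\le C\sum_{j\ge0}m*\wh U^{*j}+C\iota\sqrt\eps~.
\]
Now use $\wh W\le Cw$, (\ref{h2}), (\ref{ub}) and $\iota\le Kw$. They
give $\wh W*\nu\le C\eps w+C\iota\sqrt\eps\le C\sqrt\eps\,w$. Since
$m\le w$, we also have $\nu\le Cw$, and so $\wh W*\nu\le C\,w*w$.
\end{proof}

\section{Proofs of the Main Results}
\label{pr}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\eps$ so small that Lemma \ref{lim} holds and that $\mathcal
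E\le\frac12(1-r)\delta w$ in Proposition \ref{sand}. Consider the
functional
\[
J(V)=F(V)+\frac12\int\wh V\,(S-\rho)\,dk~,\qquad V\in\cV~.
\]
By Lemma \ref{lim}(c),
\begin{equation}\label{tang}
J(V')\ge J(V)+\frac12\int(\wh V'-\wh V)(S-S_V)\,dk~.
\end{equation}
Give $\cV$ the weak-$*$ topology of the functions $\wh\Delta/w\in
L^\infty$. Then $\cV$ is compact. Since $w(S-S_V)$ is integrable,
(\ref{tang}) shows that $J$ is lower semicontinuous. Hence $J$ attains
its minimum at some $V=V_0+\Delta$. We claim that $S_V=S$.

Define $V'=V_0+\Delta'$ by $\wh\Delta'=\delta w\,{\rm sign}(S_V-S)$,
and let $\Psi=V'-V$. Apply (\ref{tang}) at the point $V+t\Psi$, with
$V$ in the role of $V'$. Since $J(V)\le J(V+t\Psi)$, we obtain
\[
\int\wh\Psi\,(S-S_{V+t\Psi})\,dk\ge0~,\qquad0<t\le1~.
\]
By Lemma \ref{lim}(d) this also holds for $t=0$. But
$\wh\Psi\,(S-S_V)\le0$ by the choice of $V'$, so this product
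vanishes. In other words,
\begin{equation}\label{kkt}
\wh\Delta=\delta w~\mbox{ on }\{S_V>S\}~,\qquad
\wh\Delta=-\delta w~\mbox{ on }\{S_V<S\}~.
\end{equation}

Let $c=1/\rho+\iota(1-U(0))-\lambda$. By Proposition \ref{sand},
\begin{equation}\label{diff}
\frac1{S_V}-\frac1S=c+\wh U-b+\mathcal E~.
\end{equation}
By (\ref{lin}) and $|b*\wh\Delta|\le r\delta w$, the right side
differs from $c+\wh\Delta$ by at most
\[
\Big(r+\frac{1-r}4+\frac{1-r}2\Big)\delta w<\delta w~.
\]
Comparing this with (\ref{kkt}), we see that $c<0$ if the set
$\{S_V>S\}$ has positive measure, and that $c>0$ if the set
$\{S_V<S\}$ has positive measure.

In $\R^d$ we have $c=0$, so both sets are null. On the lattice $\int
S_V\,dk=\rho(1-\rho)=\int S\,dk$. If one of the two sets had positive
measure, so would the other, which is impossible. Thus $S_V=S$, and
$\mu_V$ is the required field.

It remains to prove (\ref{asym}). By (\ref{diff}), $\wh
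U-b=-c-\mathcal E$. On the lattice, integration shows that $|c|\le C$,
while $b*b\ge K^{-2}$. Hence $|\wh U-b|\le C\,b*b$ in both cases.
Finally, (\ref{ub}) gives $0\le\wh V-\wh U=\sum_{j\ge2}\wh
U^{*j}/j\le C\,w*w\le C\,b*b$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In this proof the constants depend on $\phi$. In case (b) take
$\beta=d+1$. For $0\le t\le1$ and $k\in\R^d$ let
\[
a_t(k)=\frac{(1+|k|)^{-\beta}}{1-t+\min(|k|^\alpha,1)}~.
\]
The denominator is comparable with $1-t\phi$, uniformly in $t$. The
function $a_t$ is radially decreasing, $a_t(k/2)\le Ca_t(k)$, and
$\int a_t\,dk\le C$ because $\alpha<d<\beta$. By symmetry, the
convolution $a_t*a_t(k)$ is twice the integral over $|p|\le|k-p|$.
Splitting this integral at $|p|=\ell$, we get
\[
a_t*a_t(k)\le2a_t(k/2)\int_{|p|<\ell}a_t\,dp+2\sup_{|p|\ge\ell}a_t(p)\int a_t\,dp~.
\]
Letting $\ell\to\infty$ gives $a_t*a_t\le Ca_t$. Taking $\ell$ small
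gives $a_1*a_1=o(a_1)$ as $k\to0$.

(a) Here $\rho_c=1/\tau$. With $t=\rho\tau$ we have
$b=\tau\phi/(1-t\phi)\asymp\tau a_t$, so that $b*b\le C\tau b$. For
small $\tau$, Theorem \ref{main} applies with $w=b$, $K=1$ and
$r=1/2$.

(b) Let $\theta=H\gamma^d\int\phi\,dk$. We may assume that $\theta\le1$
and $H\ge2$. Then $\rho_c=1/(1+H-\theta)\le1/H$, and
\[
S=s\,\big(1-t\phi(k/\gamma)\big)~,\qquad s=\rho(1-\rho+\rho\theta)~,\qquad t=\rho^2H/s~.
\]
For $\rho\le\rho_c$ we have $t\le1$ and $t/s\le4H$. Thus $1/S=1/s+B$,
where
\[
B(k)=\frac ts\cdot\frac{\phi(k/\gamma)}{1-t\phi(k/\gamma)}~.
\]
Note that $\phi/(1-t\phi)\le Ca_t$ and $a_t\le C(1+\phi/(1-t\phi))$.
It follows that $\int B\,dk\le C_H\gamma^d$ and $B*B\le
C_H\gamma^d(1+B)$, with $C_H$ depending also on $H$. Take
$b=w=\frac14+B$, $K=4$ and $r=1/2$. Then (\ref{h1}) holds for small
$\gamma$. Since $\min(b,\rho b^2)\le\rho+2B$, the left side of
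(\ref{h2}) is at most $(2/H+C_H\gamma^d)w$. Hence (\ref{h2}) holds if
$H$ is large and $\gamma$ is small.

In both cases $t=1$ at $\rho=\rho_c$. Then $b\asymp|k|^{-\alpha}$ and
$b*b=o(b)$ as $k\to0$, so (\ref{asym}) gives $\wh VS\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cluster}]
Let $I=\int\psi$. Take a Poisson process of intensity $I^{-2}$, and
replace each of its points $x$ by an independent Poisson process of
intensity $\rho I\psi(\cdot-x)$. The resulting field has density
$\rho$ and pair correlation $\rho^2(1+h)$.

Suppose that a field with these correlations satisfies (\ref{gnz})
with a potential as in the theorem. Let $u=\eta(V)$, so that
$R_0=ze^{-u}$. By (\ref{gnz}), $\E R_0=\rho$ and
\begin{equation}\label{palm}
\E[R_0\,\eta(f)]=\rho^2\int f\,(1+h)\,dx~,\qquad f\ge0~.
\end{equation}
Since $h$ is bounded, this is finite when $f=V_-$ is the negative part
of $V$. Since $R_0u\le z/e$, it is then finite for $f=V_+$ as well. As
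$h\ge0$, we conclude that $V$ is integrable, and $\E u=\rho\int V$.
Therefore
\[
\rho^2\int Vh\,dx=\Cov(ze^{-u},u)\le0~.
\]
Equality would force $u$ to be constant, and then (\ref{palm}) would
give $h=0$. Thus $\int Vh\,dx<0$.

On the other hand, $N$ independent points with density $\psi/I$ have
mean energy $\binom N2I^{-2}\int Vh\,dx$. By stability this is at
least $-{\rm const}\cdot N$ for all $N$. Hence $\int Vh\,dx\ge0$, a
contradiction.
\end{proof}

\section{Estimates on the Finite Volume Ensembles}
\label{est}

In this section we prove Lemma \ref{lim}. Constants denoted by $C'$
may depend on $\rho$ and on the order of a moment, but not on $L$ or
on $V\in\cV$.

\medskip
\noindent{\it The cut-off.} The Fourier transform of $(1-|t|)_+^2$ is
$4(\xi-\sin\xi)/\xi^3$, which is positive and comparable with
$(1+\xi^2)^{-1}$. The Fourier transform of $(1-|t|)_+^{2j}$ is at most
$\min(2,8j/\xi^2)$, by two integrations by parts. Hence $\wh\kappa_L$
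is a probability density which concentrates at the origin as
$L\to\infty$, and
\begin{equation}\label{kap}
0\le\wh{\kappa_L^j}\le Cj^d\,\wh\kappa_L~.
\end{equation}
On the lattice these statements follow by Poisson summation.

The Fourier coefficients of $\kappa_Lf$ on $\Lambda$ are the values of
$\wh\kappa_L*\wh f$. Put $\|f\|=\int|\wh f|\,dk$ for functions on $X$,
and $\|f\|_L=\sum'|\wh f|$ for functions on $\Lambda$. If $\wh f\ge0$,
then $\|\kappa_Lf\|_L=f(0)=\|f\|$. Therefore
$\|\kappa_Lf\|_L\le\|f\|$ for every $f$. Since
$V_L=\sum_j\kappa_L^jU^j/j$ and $\|U^j\|\le r_1^j$, we get
\begin{equation}\label{conv}
\|V_L-\kappa_LV\|_L\le\sum_{j\ge1}\frac1j\,\|(\kappa_L^{j-1}-1)U^j\|\to0~.
\end{equation}

Let $w_L=w*\w h\kappa_L$. Call a function $f$ on $\Lambda$
\emph{dominated} if $|\wh f|\le Cw_L$. By (\ref{ub}), (\ref{wb}) and
(\ref{kap}), $V_L$ is dominated and $\wh W_L\ge w_L/(2K)$. For a
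dominated $f$,
\begin{equation}\label{dom}
\langle f,W_L^{-1}f\rangle\le C\|f\|_L\le C\sum{}'w_L=C\int w\,dk\le C~.
\end{equation}
By (\ref{sub}), $\E e^{t\wt\eta(f)}\le e^{Ct^2}$ under $\mu_{L,V}$ for
all real $t$.

\medskip
\noindent{\it Moments.} Under $\mu_{L,V}$ we can write
$R_x=z_L1_{\{x\notin\eta\}}e^{-u_{L,x}}$, where
$u_{L,x}=\wt\eta(V_L(x-\cdot))$. Since $\E R_0=\rho$, we have $\rho\le
Cz_L$. By the Jensen and Schwarz inequalities, $\rho\ge
z_L(1-C\iota\sqrt\rho)$. Recalling that $\iota\rho\le K^2\eps$, we
obtain for small $\eps$
\begin{equation}\label{zb}
\rho/C\le z_L\le\rho\,(1+C\iota\sqrt\eps)~.
\end{equation}
Hence $\E R_x^j\le C'$ for every $j$. By (\ref{gnz}) and (\ref{coc}),
the $j$-point correlation function equals
$\E[R_{x_1}\cdots R_{x_j}]\prod_{i<l}(1-W_L(x_i-x_l))$, so it is also
bounded by $C'$.

It follows that $\mu_{L,V}$ converges to a field $\mu_V$ of density
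$\rho$, and that the moments of $\eta(f)$ converge for continuous
compactly supported $f$. Also, $z_L\to z>0$. In the proofs of (a) and
(b) we may replace the ultrafilter by an ordinary subsequence with the
same limits $\mu_V$ and $z$.

\medskip
\noindent{\it Proof of (a).} Let $S_L$ be the structure factor of
$\mu_{L,V}$ on $\Lambda$, and let $\sigma=\rho/(1+\rho\wh W)$. Apply
(\ref{bl}) to a plane wave $f$, with $f_1=f/(1+\rho\wh W_L(k))$ and
$f_2=f-f_1$. Then use Jensen's inequality. This gives
\begin{equation}\label{sl}
S_L\le\frac\rho{1+\rho\wh W_L}\le\sigma*\wh\kappa_L\le\rho~.
\end{equation}
The function $\rho-\sigma$ is integrable. Thus for smooth compactly
supported $f$ we have $\sum'|\wh f|^2(\sigma*\wh\kappa_L)\to\int|\wh
f|^2\sigma\,dk$. Hence $\mu_V$ has a structure factor $S_V\le\sigma$.
By (\ref{wb}), $\wh V^2S_V\le Cw$, so that $u_x$ is well defined under
$\mu_V$.

Next we approximate the local energy, uniformly in $L$. Define $V^T$
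by $\wh V^T=\wh V1_{\{w\le T\}}$. Then $V^T\in L^2(X)$. The function
$V_L-\kappa_LV^T$ is dominated, so (\ref{bl}), (\ref{conv}) and
(\ref{dom}) give
\[
\limsup_L\;\E\,\wt\eta(V_L-\kappa_LV^T)^2\le C\int_{\{w>T\}}w\,dk~.
\]
If $f$ is continuous with compact support, then by (\ref{sl})
\[
\limsup_L\;\E\,\wt\eta(\kappa_LV^T-f)^2\le\rho\int|V^T-f|^2dx~.
\]
The same two bounds hold for $\wt\eta(V-V^T)$ and $\wt\eta(V^T-f)$
under $\mu_V$. Choosing first $T$ and then $f$, we can make all of
them arbitrarily small. Therefore the joint law of $\eta$ and finitely
many $u_{L,x}$ converges to the joint law of $\eta$ and the
corresponding $u_x$.

Together with the uniform exponential moments, this allows us to pass
to the limit in (\ref{gnz}) for bounded continuous local test
functions with compact support in $x$. These determine both sides of
(\ref{gnz}). Thus $\mu_V$ is a Gibbs field for $(z,V)$, and $\E
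e^{tu_x}\le e^{Ct^2}$.

To prove mixing, let $G$ be a bounded continuous function of the
configuration in the ball of radius $\ell$ about the origin. Let $G_t$
be its translate by $t$, and let $G_a=\int a(t)G_t\,dt$, where $a$ is
continuous with compact support. Then
\[
|D_xG_a|\le2\sup|G|\int_{|t-x|\le\ell}|a(t)|\,dt~.
\]
By (\ref{poi}), $\Var\,G_a\le{\rm const}\int a^2$, with a constant
independent of $a$ and $L$. Hence under $\mu_V$ the process $G_t$ has
a bounded spectral density, and its covariance tends to zero at
infinity. Since such functions $G$ are dense in $L^2(\mu_V)$, the
field is mixing.

\medskip
\noindent{\it Proof of (b).} By the convergence just proved, the
functions $y_L(x)=\rho^{-2}\E[R_0R_x]$ converge boundedly to $y$. The
function $y$ is continuous, because $u_x$ is continuous in $L^2$ and
has all exponential moments. The pair correlation of $\mu_{L,V}$ is
$\rho^2(1-W_L)y_L$, and so $1+h_V=(1-W)y$.

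Passing to the limit in (\ref{cr}) with smooth compactly supported
$f_1$ and $f_2$, we get
\[
2\rho\int\wh f_1\,\overline{\wh f_2}\,dk\le\int|\wh f_1|^2S_V\,dk
+\int|\wh f_2|^2\big(\rho+\rho^2\,\wh{Wy}\big)\,dk~.
\]
Here $\wh{Wy}$ is a nonnegative integrable function. By density, we
may take $\wh f_1$ and $\wh f_2$ to be arbitrary real multiples of the
indicator of a bounded symmetric set. It follows that $\rho^2\le
S_V(\rho+\rho^2\wh{Wy})$, as claimed.

Finally, by (\ref{basic}) and (\ref{wb}),
\[
\E u_0^2=\int\wh V^2S_V\,dk\le C\int m\,dk\le C\eps~.
\]
Hence $\E e^{-2u_0}\le1+2\,\E\big[|u_0|e^{2|u_0|}\big]\le1+C\sqrt\eps$.
By (\ref{zb}), $y(0)\le(z/\rho)^2\,\E e^{-2u_0}\le1+C\sqrt\eps$.

\medskip
\noindent{\it Proof of (c).} For an even function $f$ on $\Lambda$ let
\[
Q_f(\eta)=\sum_{\{x,y\}\subset\eta}f(x-y)-\rho|\eta|\int f+\frac{\rho^2n}2\int f~.
\]
Then $D_xQ_f=\wt\eta(f(x-\cdot))$ for $x\notin\eta$. Under
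$\mu_{L,V}$,
\[
\frac1n\,\E Q_f=\frac12\sum{}'\wh f\,(S_L-\rho)~.
\]
By (\ref{sl}), this is at most $\frac\rho2\|f\|_L$ in absolute value.
We claim that for every even $f$ on $X$ with $\|f\|<\infty$
\begin{equation}\label{en}
\frac1n\,\E Q_{\kappa_Lf}\to\frac12\int\wh f\,(S_V-\rho)\,dk~.
\end{equation}
For smooth compactly supported $f$, this follows from the convergence
of the bounded pair correlation functions. Such $f$ are dense in the
norm $\|\cdot\|$, and $\|\kappa_Lf\|_L\le\|f\|$, which proves
(\ref{en}).

Let $d\eta$ be the sum over subsets of $\Lambda$ on the lattice, and
the measure $\sum_Ndx_1\cdots dx_N/N!$ in the continuum. Put
\[
F_L(V)=\frac1n\,\min_{\zeta>0}\,\ln\int\zeta^{|\eta|-\rho n}e^{-Q_{V_L}(\eta)}d\eta~.
\]
The minimum is attained at $\zeta=z_L$, where the normalized integrand
is $\mu_{L,V}$. Jensen's inequality with respect to $\mu_{L,V}$ gives
\[
F_L(V')\ge F_L(V)-\frac1n\,\E\,Q_{V'_L-V_L}~.
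\]
Exchanging $V$ and $V'$, we see that $F_L(V)-F_L(V_0)$ is bounded in
$L$. Let $F(V)$ be its limit. Now (c) follows from (\ref{conv}) and
(\ref{en}).

\medskip
\noindent{\it Proof of (d).} If $f$ is even and dominated, then
(\ref{poi}) and the moment bounds give
\begin{equation}\label{vq}
\Var\,Q_f\le n\,\E\big[R_0\,\wt\eta(f)^2\big]\le C'n~.
\end{equation}
Consider the potentials $V+t\Psi\in\cV$, and let $U_t=1-e^{-V-t\Psi}$.
The function $\kappa_L\Psi$ is dominated. By (\ref{ub}) and
(\ref{kap}), so is
\[
f_t=\frac{d}{dt}(V+t\Psi)_L=\sum_{j\ge0}\kappa_L^{j+1}U_t^j(1-U_t)\Psi~.
\]
The activity $z_L$ is differentiable in $t$ by the implicit function
theorem. Under $\mu_{L,V+t\Psi}$ we have
\[
\frac d{dt}\,\E Q_{\kappa_L\Psi}=\Cov(Q_{\kappa_L\Psi},Y)~,\qquad
Y=|\eta|\,\frac d{dt}\ln z_L-Q_{f_t}~.
\]
Since the density does not depend on $t$, the variable $Y$ is
uncorrelated with $|\eta|$. Therefore $\Var\,Y\le\Var\,Q_{f_t}$. By
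(\ref{vq}), the function $n^{-1}\E Q_{\kappa_L\Psi}$ is Lipschitz in
$t$, uniformly in $L$. In view of (\ref{en}), this proves (d) and
completes the proof of Lemma \ref{lim}. \qed

\end{document}
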